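\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal F}
\newcommand{\orb}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[A counterexample to transverse rigidity]{A counterexample to transverse rigidity for pseudo-Anosov flows without perfect fits}
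\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landry, Minsky and Taylor conjectured that if a taut foliation is not $\RR$-covered and is almost transverse to a pseudo-Anosov flow without perfect fits, then it is almost transverse to no other pseudo-Anosov flow. This is known for foliations of finite depth. We give counterexamples on closed hyperbolic $3$-manifolds, by twisting a unit tangent bundle along two annuli and comparing orbit spaces through branched covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \emph{orbit space} $\orb_\phi$ of a pseudo-Anosov flow $\phi$ on a closed $3$-manifold $M$ is the plane of orbits of the lifted flow on $\wt M$, with its stable and unstable foliations. A \emph{perfect fit} is a properly embedded copy of $[0,1]^2\ssm\{(0,0)\}$ in $\orb_\phi$ on which these are the two coordinate foliations. A taut foliation $\FF$ of $M$ is \emph{$\RR$-covered} if its lift to $\wt M$ has leaf space $\RR$. It is \emph{almost transverse} to $\phi$ if it is transverse to $\phi$ or to a dynamic blowup of $\phi$.

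The model example is a fibration of a hyperbolic manifold over the circle. It is transverse to the suspension flow of its monodromy, this flow has no perfect fits, and it is the only transverse pseudo-Anosov flow up to orbit equivalence. One would like to know how far this picture extends. Calegari \cite{Cal00} and Fenley \cite{Fen02} constructed a transverse pseudo-Anosov flow for every $\RR$-covered foliation of an atoroidal manifold. Fenley \cite{Fen13} showed that this flow is unique unless the foliation comes from an $\RR$-covered Anosov flow. For all other foliations, Landry--Minsky--Taylor proposed the following.

\begin{conjecture}[{\cite[Conjecture 1.4]{LMT}}]
Let $\FF$ be a taut foliation of a closed, oriented, atoroidal $3$-manifold, and assume that $\FF$ is not $\RR$-covered. If $\FF$ is almost transverse to a pseudo-Anosov flow $\phi$ without perfect fits, then every pseudo-Anosov flow almost transverse to $\FF$ is orbit equivalent to $\phi$.
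\end{conjecture}

Huang \cite{Hua} and Landry--Minsky--Taylor \cite{LMT} proved this for flows transverse to depth one foliations. Landry and Taylor \cite[Theorem 1.3]{LT} recently proved it for all foliations of finite depth. Here we show that it is false in general.

\begin{theorem}\label{th:main}
There is a closed, oriented, hyperbolic $3$-manifold $M$ with a cooriented taut foliation $\FF$ such that:
\begin{itemize}
\item $\FF$ is not $\RR$-covered,
\item $\FF$ is transverse to a pseudo-Anosov flow $\phi$ that has no perfect fits and has one singular orbit, with six prongs, and
\item $\FF$ is transverse to an Anosov flow.
\end{itemize}
\end{theorem}

The two flows are not orbit equivalent, since only one has a singular orbit. No dynamic blowups are needed. The examples are explicit: there is one for each integer $n\ge 2$, obtained from the unit tangent bundle of a genus three surface by two $n$-fold twists.

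\smallskip
The foliation in Theorem \ref{th:main} is the weak stable foliation of an Anosov flow. Anosov foliations are also the only exceptions in Fenley's theorem, so one might hope to repair the conjecture by excluding them. This does not work.

\begin{theorem}\label{th:nonanosov}
There is a closed, oriented, hyperbolic $3$-manifold with a cooriented taut foliation $\wh\FF$ that is not $\RR$-covered, whose Euler class has infinite order, and which is transverse to two pseudo-Anosov flows $\wh\phi$ and $\wh\psi$. Both flows have singular orbits, $\wh\phi$ has no perfect fits, and they are not orbit equivalent.
\end{theorem}

A cooriented Anosov foliation has Euler class zero. So $\wh\FF$ is not homotopic to one as a plane field, even in a finite cover.

For finite depth foliations, Landry and Taylor also show that an almost transverse flow without perfect fits forces the minimal universal circle to be unique \cite[Theorem 1.4]{LT}. This too fails in general. The ideal boundaries of $\orb_{\wh\phi}$ and $\orb_{\wh\psi}$ are minimal universal circles for $\wh\FF$ by \cite{LMT}, and the two actions are not conjugate by \cite{BFM}.

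\smallskip
Mann and Taylor \cite{MT} regard branched covers of bifoliated planes as the orbit space form of Fried surgery, and use them to carry properties from one plane to another. Two of our steps are in this spirit. To rule out perfect fits, we compare $\orb_\phi$ with a flat plane through a common branched cover. To obtain Theorem \ref{th:nonanosov}, we branch two different orbit spaces at once, over a closed orbit that the two flows share.

The other ingredients are surgery on geodesic flows, due to Fried \cite{Fri} and Goodman \cite{Goo}, and Thurston's construction of pseudo-Anosov maps from two Dehn twists \cite{Thu}. The effect of surgery on the fiber flow of a unit tangent bundle was studied, for a single simple geodesic, by Foulon--Hasselblatt--Vaugon \cite{FHV}. Fenley \cite{Fen94} showed that surgeries of one sign keep the geodesic flow $\RR$-covered, and Bonatti--Iakovoglou \cite{BI} showed how other surgeries destroy this property. The closed orbit in Section \ref{sec:orbit} is close in spirit to their staircases. Buckminster and Taylor \cite{BT} showed that Anosov foliations that are not $\RR$-covered have nonconjugate universal circles. What is new here is that such a foliation can be transverse to a flow without perfect fits.

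\subsection{Outline and strategy of proof}
Section \ref{sec:prelim} gives a criterion for a flow to have no perfect fits and a criterion for a foliation not to be $\RR$-covered. It also describes twisting along an annulus in a leaf.

The unit tangent bundle of a hyperbolic surface carries the weak stable foliation of the geodesic flow, and the fiber flow is transverse to it. In Section \ref{sec:flow} we twist along two annuli in leaves, chosen so that every fiber meets both. This turns the fiber flow into the flow $\phi$.

In Section \ref{sec:anosov} we show that the same twists act on the geodesic flow as Fried surgery. We then find a closed orbit of $\phi$ that is homotopic into a leaf, which proves Theorem \ref{th:main}. In Section \ref{sec:branch} we branch over this orbit and prove Theorem \ref{th:nonanosov}.

\section{Orbit spaces, branched covers, and transverse foliations}\label{sec:prelim}

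All $3$-manifolds are oriented and all foliations are cooriented. Flows are considered up to orbit equivalence, so we work with topological pseudo-Anosov flows as in \cite{BM}. A flow is \emph{transverse} to $\FF$ if the manifold is covered by charts $D^2\times[0,1]$ in which leaves are horizontal and orbits run vertically upward.

To \emph{blow up} a closed orbit is to replace it by its torus of normal directions. A $p$-pronged orbit gives closed orbits on this torus that meet each meridian in $2p$ points in total. We use the following results.

\begin{theorem}\label{th:cited}\leavevmode
\begin{enumerate}
\item \textup{(Fried \cite{Fri})} Blow up a closed orbit of a transitive pseudo-Anosov flow. Collapse the boundary torus along a fibration by circles that are transverse to the flow and meet the closed orbits of the torus in $2p\ge4$ points. The result is a transitive pseudo-Anosov flow with $p$ prongs along the new orbit, and its stable and unstable foliations are the images of the old ones.
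\item \textup{(Shannon \cite{Sha})} A transitive pseudo-Anosov flow with no singular orbit is orbit equivalent to a smooth Anosov flow.
\item \textup{(Fenley \cite{Fen12})} If a pseudo-Anosov flow on a closed $3$-manifold $M$ has a singular orbit and no perfect fits, then $\pi_1(M)$ is word hyperbolic. Hence $M$ is hyperbolic, by geometrization.
\end{enumerate}
\end{theorem}

\subsection{Branched covers and perfect fits}

\begin{definition}[Flat section]
Let $K$ be a finite union of closed orbits of a pseudo-Anosov flow $\phi$ on $M$. A \emph{flat section with boundary $K$} consists of a closed half-translation surface $S$, possibly disconnected, a finite set $V\subset S$, and an embedding of $S\ssm V$ as a global cross-section of $\phi$ on $M\ssm K$, such that:
\begin{itemize}
\item the first return map is an affine pseudo-Anosov map, whose invariant foliations are the traces of those of $\phi$, and
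\item each straight segment in $S\ssm V$ that tends to a point of $V$ converges in $M$.
\end{itemize}
\end{definition}

The next lemma is familiar from the theory of veering triangulations. Compare \cite[Section 4.1]{MT}.

\begin{lemma}\label{lem:npf}
If $\phi$ has a flat section whose boundary consists of singular orbits, then $\phi$ has no perfect fits.
\end{lemma}

\begin{proof}
Let $\kappa\subset\orb_\phi$ be the set of lifts of the orbits in $K$. Let $\mathcal Q$ be the space of orbits in the universal cover of $M\ssm K$. It is the universal cover of $\orb_\phi\ssm\kappa$, and also of a component of $S\ssm V$. So after filling in its cusps it is a branched cover both of $\orb_\phi$ and of a singular flat plane. In particular, the two foliations of $\mathcal Q$ carry transverse measures.

Suppose that $R\subset\orb_\phi$ is a perfect fit. It has no singular point in its interior and at most one on each side. Shrinking it toward its missing corner, we may assume that it contains no singular point. Then $R$ misses $\kappa$, so it lifts to $\mathcal Q$. A noncompact side $e$ of the lift has the same transverse measure as the opposite side, which is compact. Hence $e$ projects to a straight segment of finite length in $S\ssm V$.

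This segment converges in $S$. Whether or not its limit lies in $V$, it converges in $M$. So its lift converges in $\wt M$, and the corresponding side of $R$ converges in $\orb_\phi$ at the missing corner. This contradicts the properness of $R$.
\end{proof}

\subsection{Closed orbits homotopic into leaves}
The following is a special case of results of Fenley \cite{Fen05,Fen13}. We include a proof that uses only our topological notion of transversality.

\begin{lemma}\label{lem:notR}
Let $\phi$ be a transitive pseudo-Anosov flow with a singular orbit, transverse to a foliation $\FF$. If a nonzero multiple of a closed orbit of $\phi$ is freely homotopic to a loop in a leaf, then $\FF$ is not $\RR$-covered.
\end{lemma}

\begin{proof}
Suppose that the leaf space is $\RR$. For a leaf $\nu$ of $\wt\FF$, let $H(\nu)\subset\orb_\phi$ be the set of orbits that meet the positive side of $\nu$. These sets are nonempty, connected and nested.

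Each $H(\nu)$ is a union of stable leaves. Indeed, any point close enough to $\nu$ reaches $\nu$ in a short forward or backward time, and an orbit crosses $\nu$ at most once. So an orbit on the positive side of $\nu$ eventually stays a definite distance from $\nu$. Any orbit forward asymptotic to it therefore also reaches the positive side.

By hypothesis, some nontrivial $g\in\pi_1(M)$ fixes both a point $p\in\orb_\phi$ and a leaf $\rho$. The orbit $p$ does not meet $\rho$, since it would then do so infinitely often. After possibly reversing the flow and the coorientation, it lies on the negative side of $\rho$. Then $H(\rho)$ misses the stable leaf of $p$, so it lies in one complementary component $U$ of this leaf. Since the sets $H(\nu)$ are nested and nonempty, any two translates of $U$ intersect.

We contradict this by finding two disjoint translates. Consider the space of pairs consisting of a nonsingular point of $M$ and a side of its local stable leaf. Each component of this double cover extends to a branched cover of $M$. The lifted flow there is pseudo-Anosov with dense closed orbits, so it is transitive. We can therefore choose $x\in\orb_\phi\ssm\overline U$, on a nonsingular stable leaf, whose orbit lifts to a dense orbit in its component for either choice of side. Let $U_x$ be the side of the stable leaf of $x$ that contains $U$.

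Let $q\in\orb_\phi$ be a singular point. Along each unstable prong of $q$, consider the sides facing away from $q$. If the double cover is connected, these all lie in the component determined by $U_x$. Otherwise the stable foliation is coorientable, $q$ has at least four prongs, and the same holds along every second prong. In both cases, density gives translates of $U_x$ inside two different complementary components of the stable leaf of $q$. These translates are disjoint.
\end{proof}

\subsection{Twisting along a leaf}\label{sec:twist}
Let $A$ be a compact annulus in a leaf of a foliated $3$-manifold $N$, and let $\tau$ be a homeomorphism of $A$ that is the identity on $\partial A$. Cut $N$ open along the interior of $A$. Glue each point $q$ of the lower copy to the point $\tau(q)$ of the upper copy, and call the result $N(\tau)$.

Near a point of $A$, this glues two half-charts by a homeomorphism of a horizontal plaque. So $N(\tau)$ inherits a foliation, and a transverse flow on $N$ induces a transverse flow on $N(\tau)$. The flow depends on $\tau$, but the foliation depends only on its isotopy class.

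\begin{lemma}\label{lem:isotopy}
If $\tau$ and $\tau'$ are isotopic relative to $\partial A$, then there is a homeomorphism $N(\tau)\to N(\tau')$ that preserves the foliations.
\end{lemma}

\begin{proof}
Enlarge $A$ slightly within its leaf and extend both maps by the identity. It suffices to extend $\tau'\tau^{-1}$ from the upper copy of $A$ to a leaf-preserving homeomorphism of the cut manifold, supported near that copy. By fragmentation, $\tau'\tau^{-1}$ is a product of homeomorphisms supported in small discs $D$. Each factor extends over a thin foliated half-chart $D\times[0,1]$ above $D$, by running the Alexander isotopy in the second coordinate.
\end{proof}

\section{A twisted fiber flow}\label{sec:flow}

\subsection{Construction of a 3-manifold}
Take two oriented circles $\alpha$ and $\beta$ that cross at five points, labelled by $\ZZ/5$. The circle $\alpha$ visits them in the order $0,1,2,3,4$, and $\beta$ visits them in the order $0,2,4,1,3$. Thicken $\alpha\cup\beta$ to an oriented surface in which $\beta$ points to the left of $\alpha$ at $2,3,4$ and to the right of $\alpha$ at $0,1$. Put $\epsilon_j=1$ in the first case and $\epsilon_j=-1$ in the second.

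The boundary of this surface is traced by turning left at every crossing. Write $(i,s)$ for leaving $i$ along $\alpha$ in the direction $s=\pm$. Two left turns lead from $(i,s)$ to $(k,-s\epsilon_j\epsilon_k)$, where $j=i+s$ and $k=j+2s\epsilon_j$. This gives the single cycle
\[
(0,+),\ (4,+),\ (3,+),\ (1,+),\ (4,-),\ (1,-),\ (2,-),\ (3,-),\ (0,-),\ (2,+).
\]
So the boundary is connected. Attaching a $20$-gon to $\alpha\cup\beta$ gives a closed surface $S$ with Euler characteristic $-4$.

We use two geometric structures on $S$. The first is the hyperbolic metric in which the $20$-gon is regular and right-angled. The curves $\alpha$ and $\beta$ are then perpendicular geodesics. The distance $d$ between consecutive crossings satisfies $\cosh d=1+2\cos(\pi/10)$, so
\begin{equation}\label{eq:d}
e^d>1+\sqrt2=\tan(3\pi/8)=1/\tan(\pi/8).
\end{equation}

The second is the dual tiling by five unit squares, one centered at each crossing, with $\alpha$ and $\beta$ as midlines. This makes $S$ a half-translation surface with a single cone point $v$, of angle $10\pi$. Each of $\alpha$ and $\beta$ is the core of a flat cylinder made of all five squares. On each cylinder we use coordinates $(x,y)\in\RR/5\ZZ\times[0,1]$. Here $x$ increases in the direction of the core and is an integer on the sides between squares, and \emph{$y$ is the distance from the left boundary}.

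Write the unit tangent bundle of $S$ as
\[
N=(\HH^2\times\partial\HH^2)/\pi_1(S).
\]
The planes $\HH^2\times\{\xi\}$ give the weak stable foliation of the geodesic flow. The \emph{fiber flow}, which moves $\xi$ counterclockwise, is transverse to it.

A lift $\ell\subset\HH^2$ of $\alpha$ or $\beta$ is the midline of a closed strip of squares, which is embedded because the flat structure is nonpositively curved. Place this strip in the leaf $\HH^2\times\{\xi\}$, where $\xi$ is the forward endpoint of $\ell$. Distinct lifts have distinct forward endpoints. So the strips project to two disjoint embedded annuli $A_\alpha,A_\beta\subset N$, each lying in a leaf.

\begin{definition}
Fix an integer $n\ge2$ and put $t=5n$. Let $M$ be obtained from $N$ by twisting along both $A_\alpha$ and $A_\beta$ by
\[
\tau(x,y)=(x+ty,\,y).
\]
Let $\FF$ be the foliation of $M$ induced by the weak stable foliation, and let $\phi$ be the transverse flow induced by the fiber flow.
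\end{definition}

The fiber over $v$ meets the annuli only in their boundaries. It therefore remains a closed orbit of $\phi$, which we call $K$. The rest of this section proves the following.

\begin{proposition}\label{prop:phi}
The flow $\phi$ is a transitive pseudo-Anosov flow without perfect fits. Its only singular orbit is $K$, which has six prongs. In particular, $M$ is hyperbolic.
\end{proposition}

\subsection{The first return map}
Let $T_\alpha$ and $T_\beta$ be the affine twists of $S$ given by the formula for $\tau$ on the two cylinders. In oriented flat coordinates with $\alpha$ horizontal, their derivatives are
\[
\begin{pmatrix}1&-t\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
The product has trace $2-t^2<-2$. So $f=T_\beta T_\alpha$ is an affine pseudo-Anosov map, as in \cite{Thu}.

\begin{lemma}\label{lem:section}
There is a section $\Sigma$ of $N\to S$ over $S\ssm\{v\}$ that misses $A_\alpha\cup A_\beta$ and is a global cross-section of $\phi$ on $M\ssm K$, with first return map $f$. Near $v$, its coordinate $\xi$ is constant along each flat ray from $v$.
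\end{lemma}

\begin{proof}
Consider the fiber over a point $z\ne v$. If $z$ is interior to a square, the fiber meets each annulus once. If $z$ is on a side of a square, the fiber meets one annulus in two boundary points and the other in one interior point. In either case, exactly one of the complementary arcs runs, in the direction of the flow, from $A_\beta$ to $A_\alpha$.

The intersections of a nearby fiber with either annulus are close to those of the given fiber. So the union of these distinguished arcs is open, and we can choose a continuous section $\Sigma$ inside it. Near $v$, each sheet of an annulus has constant $\xi$ and lies over a flat sector. The distinguished arc therefore depends only on the direction of $z$ from $v$, and we can choose $\Sigma$ to have the same property.

Now follow the orbit that starts on $\Sigma$ over $z$. It passes $A_\alpha$ and emerges over $T_\alpha(z)$. It then passes $A_\beta$, emerges over $T_\beta T_\alpha(z)$, and enters the distinguished arc, where it meets $\Sigma$. When the orbit passes an annulus along its boundary, it meets that annulus twice and is not displaced. This agrees with the formula, since each twist fixes the boundary of its cylinder. Every point of $M\ssm K$ lies on one of these orbit segments.
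\end{proof}

\subsection{The singular orbit}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
Replace $v$ by its circle of flat directions. The bundle, the annuli, the twists and the section $\Sigma$ all extend over this circle. This replaces $K$ by a torus. By Lemma \ref{lem:section}, the resulting flow is the suspension of $f$ with the orbit of $v$ blown up.

Use coordinates $(\theta,h)\in(\RR/\ZZ)^2$ on the torus, where $\theta$ is the flat angle divided by $10\pi$ and $h$ parametrizes $\partial\HH^2$, both counterclockwise. Orbits move in the direction of increasing $h$, and each twist displaces them within an arc on which $h$ is constant. We recover $M$ by collapsing the circles on which $h$ is constant, and these are transverse to the flow. To apply Theorem \ref{th:cited}(1), we count their intersections with the closed orbits on the torus.

The section $\Sigma$ is a nowhere zero vector field on $S\ssm\{v\}$, so its index at $v$ is $-4$. In the universal cover of the torus, the lifts of $\partial\Sigma$ are therefore the graphs of the functions $\sigma+j$, $j\in\ZZ$, where
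\[
\sigma(\theta+1)=\sigma(\theta)-4 .
\]
An orbit that leaves the graph of $\sigma$ at $\theta$ next meets the graph of $\sigma+1$ at $\wt f(\theta)$. Here $\wt f$ is the composition of the lifts of $T_\alpha$ and $T_\beta$ that fix the horizontal and the vertical directions, respectively.

Each of these lifts turns every direction counterclockwise by an angle in $[0,\pi)$. The product matrix has negative eigenvalues, so $\wt f$ turns each eigendirection by exactly $\pi$. That is, $\wt f(\theta)=\theta+1/10$ for each of the twenty eigendirections. They form two closed orbits, each of which closes up after ten returns. Along each one, $h$ increases by
\[
\sigma(\theta+1)+10-\sigma(\theta)=6 .
\]
So each collapsed circle meets the closed orbits in $12$ points. Hence $\phi$ is a transitive pseudo-Anosov flow and $K$ has six prongs. There is no other singular orbit, because $f$ has no singular point other than $v$.

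By Lemma \ref{lem:section}, $\Sigma$ is a flat section with boundary $K$. So $\phi$ has no perfect fits by Lemma \ref{lem:npf}, and $M$ is hyperbolic by Theorem \ref{th:cited}(3).
\end{proof}

\section{An Anosov foliation with branching}\label{sec:anosov}

\subsection{The twists as Fried surgery}
The following description of Fried surgery is well known. We give the argument because we need to identify the foliation as well as the manifold.

\begin{proposition}\label{prop:anosov}
For a suitable smooth structure on $M$, the foliation $\FF$ is the weak stable foliation of a transitive Anosov vector field $X$.
\end{proposition}

\begin{proof}
The core $\gamma$ of either annulus is a closed orbit of the geodesic flow $g^r$, of some period $L$. We work near one core at a time. Up to orbit equivalence, a neighborhood of $\gamma$ has coordinates $(u,w,s)$, with $s\in\RR/L\ZZ$, in which
\[
g^r(u,w,s)=(e^ru,\,e^{-r}w,\,s+r).
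\]
The annulus is $\{u=0\}$ and its upper side is $\{u>0\}$.

Cut along $\{u=0,\ w>0\}$. Given $k\in\ZZ$, define a function on the quadrant $\{u\ge0,\ w>0\}$ by
\[
T=kL\;a\bigl(\log(w/u)\bigr)\;b\bigl(\log\sqrt{u^2+w^2}\bigr),
\]
and set $T=0$ elsewhere. Here $a,b\colon\RR\to[0,1]$ are smooth. The function $a$ is $0$ near $-\infty$ and $1$ near $+\infty$. The function $b$ is $1$ near $-\infty$ and vanishes before the boundary of the chart is reached. We choose both to vary so slowly that the derivative of $T$ along the flow is at most $1/2$ in absolute value.

Then $G(p)=g^{T(p)}(p)$ is a homeomorphism of the cut-open complement of $\gamma$. It preserves every orbit, hence every weak stable leaf. Near $\gamma$ the function $T$ depends only on the direction of $(u,w)$, so $G$ extends to the blowup of $\gamma$. On the lower copy of the cut, $G$ is the identity. On the upper copy it is a map $\tau'$, which extends by the identity to a $k$-fold Dehn twist of the annulus. Choose $k=\pm n$ so that $\tau'$ is isotopic to $\tau$.

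Thus $G$ identifies $N(\tau')$ with the manifold obtained by blowing up $\gamma$ and collapsing the $G$-preimages of the meridians. These circles are transverse to the flow and meet each of the four closed orbits on the torus once. By Theorem \ref{th:cited}(1), applied at both cores, the foliation of the twisted manifold is the stable foliation of a transitive pseudo-Anosov flow with no singular orbit. Lemma \ref{lem:isotopy} identifies this foliation with $\FF$, and Theorem \ref{th:cited}(2) gives a smooth model.
\end{proof}

We now tilt the flow, as in \cite{Fen05}. Fix a smooth vector field $Y$ positively transverse to $\FF$. The Anosov condition is open, so we obtain the following.

\begin{corollary}\label{cor:tilt}
For small $\epsilon>0$, the vector fields $X+\epsilon Y$ and $-X+\epsilon Y$ generate Anosov flows transverse to $\FF$. They are transitive, by structural stability. \qed
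\end{corollary}

\subsection{A closed orbit that always turns left}\label{sec:orbit}

\begin{proposition}\label{prop:delta}
The flow $\phi$ has a nonsingular closed orbit $\delta$ that is freely homotopic to a loop in a leaf of $\FF$.
\end{proposition}

\begin{proof}
We first find the orbit, then describe it as a loop in $N$, and finally push it along the fibers into a leaf.

\smallskip
\emph{Step 1: the orbit.}
Write $(x,y)$ and $(x',y')$ for the coordinates on the cylinders of $\alpha$ and $\beta$. Let $Q_j$ be the square centered at the crossing $j$. In $Q_2$ the turn from $\alpha$ to $\beta$ is a left turn, so $x\equiv y'$ and $x'\equiv 1-y$ modulo $1$. In $Q_0$ the turn from $\beta$ to $\alpha$ is a left turn, so $x'\equiv y$ and $x\equiv1-y'$ modulo $1$.

The square $Q_2$ comes two steps after $Q_0$ along $\alpha$, and $Q_0$ comes four steps after $Q_2$ along $\beta$. So the point of $Q_0$ with coordinates $y,y'$ is carried into $Q_2$ by $T_\alpha$, and back to itself by $T_\beta$, provided that
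\[
ty=2+y'-(1-y'),\qquad ty'=4+y-(1-y).
\]
The solution is
\[
y=\frac{t+6}{t^2-4},\qquad y'=\frac{3t+2}{t^2-4}.
\]
Since $t\ge10$, both numbers lie in $(0,\frac12)$. Let $\delta$ be the orbit of this fixed point of $f$. It crosses each annulus once, in the open left half.

\smallskip
\emph{Step 2: the orbit as a loop in $N$.}
Put $m(y)=t\min(y,1-y)$. Let $M'$ be obtained from $N$ by twisting along both annuli by $(x,y)\mapsto(x+ty-m(y),y)$. This map is the identity on the left half of each annulus. So $M'$ contains the complement $N^\circ\subset N$ of the two closed right halves.

Choose a thin collar $A\times[0,1]$, made of fiber segments, above each annulus $A$. Define a homeomorphism $\Psi\colon M\to M'$ by
\[
\Psi(x,y,r)=\bigl(x-(1-r)m(y),\,y,\,r\bigr)
\]
on the collars, and by the identity elsewhere. The loop $\Psi(\delta)$ lies in $N^\circ$, and is homotopic there to the following loop $\delta_0$. It slides forward in $A_\alpha$ from $Q_0$ to $Q_2$ with $y$ constant, and rises along the fiber to $A_\beta$. It then slides forward in $A_\beta$ to $Q_0$ with $y'$ constant, and rises along the fiber to $A_\alpha$.

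It now suffices to homotope $\delta_0$, within $N^\circ$, to a loop $c$ that lies in a leaf and misses both annuli. For thin enough collars, $\Psi$ fixes $c$.

\smallskip
\emph{Step 3: pushing into a leaf.}
Lift $\delta_0$ to $\HH^2\times\partial\HH^2$. Its slides project to consecutive paths $P_i\subset\HH^2$, $i\in\ZZ$. The path $P_i$ runs in the left half of the strip of a lift $\ell_i$ of $\alpha$ or $\beta$. Let $\xi_i$ be the forward endpoint of $\ell_i$, and let $o_i=\ell_i\cap\ell_{i+1}$. The line $\ell_{i+1}$ leaves $\ell_i$ at a right angle to the left, and $o_{i+1}$ lies ahead of $o_i$ on $\ell_{i+1}$ at distance $2d$ or $4d$. Some $h\in\pi_1(S)$ shifts all indices by $2$.

Let $I_i\subset\partial\HH^2$ be the closed arc that starts at $\xi_i$, runs counterclockwise, and subtends the angle $3\pi/4$ at $o_i$. Recall that if an ideal point is seen from a point of an oriented geodesic at angle $\vartheta$ from the forward direction, then moving forward a distance $r$ multiplies $\tan(\vartheta/2)$ by $e^r$. Together with \eqref{eq:d}, this gives two facts.
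\begin{enumerate}
\item[(a)] We have $I_{i+1}\subset I_i$. Indeed, from $o_i$ the arc $I_{i+1}$ is seen within angle $\pi/4$ counterclockwise of $\xi_{i+1}$, because $e^{-2d}\tan(3\pi/8)<\tan(\pi/8)$.
\item[(b)] A geodesic perpendicular to $\ell_i$ at distance at least $d$ behind $o_i$ has no endpoint in $I_i$. Indeed, from $o_i$ its endpoints are seen at an angle $\vartheta$ with $\tan(\vartheta/2)\ge e^d>\tan(3\pi/8)$.
\end{enumerate}

By (a), $h$ maps $I_0$ into itself. So $h$ has a fixed point $\xi_\infty$, which lies in every $I_i$ and differs from every $\xi_i$. Push each point of the lift of $\delta_0$ along its fiber to $\xi_\infty$, moving counterclockwise and equivariantly under $h$. This homotopy stays in the union of the sets
\[
P_i\times[\xi_i,\xi_\infty]\ \subset\ P_i\times I_i .
\]

The strips that meet $P_i$ are those of $\ell_i$, of $\ell_{i+1}$, and of lines that cross $\ell_i$ perpendicularly at distance at least $d$ behind $o_i$. By (b), the lifted annuli of the last kind miss $P_i\times I_i$. The path $P_i$ meets the strips of $\ell_i$ and $\ell_{i+1}$ only in their open left halves, because $y,y'<\frac12$. So the homotopy descends to $N^\circ$. It ends at the projection $c$ of $\bigl(\bigcup_i P_i\bigr)\times\{\xi_\infty\}$, which is a loop in a leaf and misses both annuli.
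\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:phi}, $M$ is hyperbolic and $\phi$ has the stated properties. The foliation $\FF$ is taut because it is transverse to a transitive flow. It is not $\RR$-covered, by Proposition \ref{prop:delta} and Lemma \ref{lem:notR}. Corollary \ref{cor:tilt} gives the transverse Anosov flow.
\end{proof}

\begin{remark}
The strong unstable foliation of $X$ gives a flow transverse to $\FF$ with no closed orbits. So $\FF$ forces none of the closed orbits of $\phi$ on other transverse flows, in contrast with a fibration.
\end{remark}

\section{Branching over a common orbit}\label{sec:branch}

A branched cover along a closed transversal lifts both the foliation and every transverse flow that has this curve as an orbit. To prove Theorem \ref{th:nonanosov}, we arrange for our two flows to share an orbit.

\begin{proposition}\label{prop:common}
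There are a finite cover $M_1\to M$ and two flows $\phi_1,\psi_1$ on $M_1$, both transverse to the lifted foliation $\FF_1$, such that:
\begin{enumerate}
\item $\phi_1$ is conjugate to the lift of $\phi$,
\item $\psi_1$ is a smooth transitive Anosov flow, and
\item the flows have a common closed orbit $\delta_1$, which is nonsingular for both and nonzero in $H_1(M_1;\mathbb Q)$.
\end{enumerate}
Moreover, there is an embedded annulus whose boundary consists of $\delta_1$ and a loop in a leaf of $\FF_1$.
\end{proposition}

\begin{proof}
Let $\wt\delta$ be a lift of $\delta$, with stabilizer $\langle g\rangle$. The leaves that $\wt\delta$ meets form an open interval $J$ in the leaf space, on which $g$ acts without fixed points. By Proposition \ref{prop:delta}, $g$ fixes some leaf $\rho'$.

The leaf space is a simply connected $1$-manifold. So there is a unique leaf $\rho\in\overline J\ssm J$ that either equals $\rho'$ or separates $\rho'$ from $J$. By uniqueness, $g$ fixes $\rho$. The leaves near $\rho$ on one of its two sides belong to $J$. Since $\rho$ is a weak stable leaf of $X$, it contains a $g$-invariant orbit of $X$, which covers a closed orbit $\gamma$.

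For small $\epsilon$, each of $\pm X+\epsilon Y$ has a closed orbit $\gamma_\pm$ that is $C^1$-close to $\gamma$, up to orientation. The nearby lift of $\gamma_\pm$ is a $g$-invariant transversal, so it misses $\rho$. The holonomy of $\FF$ along $\gamma$ is expanding. Hence a nearby positive closed transversal lies on the negative side of $\gamma$ if it runs in the direction of $\gamma$, and on the positive side if it runs in the opposite direction. So $\gamma_+$ and $\gamma_-$ lie on opposite sides.

Choose the sign for which the orbit lies on the side of $J$. Call the flow $\psi$ and the lifted orbit $\wt\delta'$. This orbit meets some leaf $\nu\in J$. Each of $\wt\delta$ and $\wt\delta'$ meets exactly the $\langle g\rangle$-translates of the leaves between $\nu$ and $g\nu$. So they meet the same leaves.

In $\wt M/\langle g\rangle$, the leaves in $J$ form an oriented plane bundle over the circle $J/\langle g\rangle$. To see this, use the leafwise exponential map along $\wt\delta'$ for a leafwise hyperbolic metric \cite{Can}. Identify this bundle with $\RR^2\times S^1$. The images of $\wt\delta$ and $\wt\delta'$ are two continuous sections. Translating each plane by their difference, and cutting off the translation outside a large disc, gives a compactly supported homeomorphism $\Theta$. It preserves each leaf and carries the first section to the second. Also, since $\gamma_\pm$ is $C^1$-close to $\gamma$ and disjoint from it, the second section cobounds an embedded annulus with the closed lift of $\gamma$.

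Cyclic subgroups of closed hyperbolic $3$-manifold groups are retracts of finite index subgroups, and hence are separable \cite{Ago,HW}. By \cite[Lemma 1.4]{Sco}, there is then a finite cover $M_1$ of $M$, covered by $\wt M/\langle g\rangle$, with two properties. First, $\pi_1(M_1)$ retracts onto $\langle g\rangle$. Second, a compact neighborhood of the two sections, the annulus and the support of $\Theta$ embeds in $M_1$.

Extend $\Theta$ by the identity to a leaf-preserving homeomorphism of $M_1$. Let $\phi_1$ be the image under $\Theta$ of the lift of $\phi$, let $\psi_1$ be the lift of $\psi$, and let $\delta_1$ be the image of $\wt\delta'$. The retraction shows that $\delta_1$ has infinite order in homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonanosov}]
A meridian of $\delta_1$ is nontrivial in $\pi_1(M_1\ssm\delta_1)$, since it lifts to a loop that encircles a puncture in the punctured orbit space. This group is residually finite \cite{Hem}, so the meridian has order $k\ge2$ in some finite quotient. The corresponding regular cover extends to a branched cover $\wh M\to M_1$, with index $k$ along every component of the preimage $B$ of $\delta_1$.

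Since $\delta_1$ is an orbit of both flows, $\FF_1$, $\phi_1$ and $\psi_1$ lift to a foliation $\wh\FF$ and two transverse pseudo-Anosov flows $\wh\phi$ and $\wh\psi$. Their orbit spaces are branched covers of $\orb_{\phi_1}$ and $\orb_{\psi_1}$, as in \cite[Section 2.1]{MT}. Both flows have dense closed orbits, so they are transitive and $\wh\FF$ is taut.

The singular orbits of $\wh\psi$ are the components of $B$. Those of $\wh\phi$ are the components of $B$ together with the orbits lying over $K$. So the two flows have different, nonzero numbers of singular orbits, and are not orbit equivalent.

The flat section of $\phi$ lifts to a flat section of $\wh\phi$, with new cone points where it meets $B$. Its boundary consists of singular orbits. By Lemma \ref{lem:npf}, $\wh\phi$ has no perfect fits, and by Theorem \ref{th:cited}(3), $\wh M$ is hyperbolic.

The annulus from Proposition \ref{prop: common} meets $\delta_1$ only along its boundary. It therefore lifts to a homotopy from a multiple of a component of $B$ to a loop in a leaf of $\wh\FF$. Lemma \ref{lem:notR} shows that $\wh\FF$ is not $\RR$-covered.

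It remains to compute the Euler class. The vector field $X$ lifts to a nowhere zero section of $T\FF_1$. Its further lift to $\wh M\ssm B$ has index $1-k$ around each component of $B$. So the Euler class of $\wh\FF$ is Poincar\'e dual to $(1-k)[B]$, where $B$ is oriented by the flow. This class projects to a nonzero multiple of $[\delta_1]$, so it has infinite order.
\end{proof}

\begin{remark}
In each theorem we have ruled out perfect fits for only one of the two flows, which is all that is needed to disprove the conjecture. We do not decide whether a foliation can be almost transverse to two inequivalent flows that both have no perfect fits.
\end{remark}

\end{document}
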